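\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title[Well-posedness for a model of confined porous flow]{A short proof of well-posedness for a model of confined two-phase porous flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local well-posedness theorem and the continuation criterion of Granero-Belinch\'on, Navarro and Ortega for their model of the confined Muskat problem. It rests on one weighted $L^2$ inequality, in which the nonlocal term produces no error. Their global result for small odd data in $H^3$ follows from the same inequality.
\end{abstract}

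\maketitle
\tableofcontents

\section{Introduction}
The Muskat problem describes the interface between two incompressible fluids that move through a porous medium according to Darcy's law. When the heavier fluid lies below, it is locally well posed in Sobolev spaces, both for infinite depth (see \cite{CG}) and between two impervious walls (see \cite{CGO}). We refer to \cite{GL} for a survey.

Walls at heights $\pm l$ weaken the diffusion. To describe this effect, Granero-Belinch\'on, Navarro and Ortega \cite{GNO}, building on the infinite depth model of \cite{CGOr}, introduced the equation
\begin{equation}\label{model}
\pat f+A(f,\pax f)\Lambda f=0,\qquad f(\cdot,0)=f_0,
\end{equation}
where $\Lambda=\sqrt{-\pax^2}$ and
\begin{equation}\label{defA}
A(u,p)=\frac{1}{1+p^2}-\frac{1}{1+l^2-u^2}=\frac{l^2-u^2-p^2}{(1+p^2)(1+l^2-u^2)}.
\end{equation}
The datum is in the \emph{stable regime} if
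\begin{equation}\label{stable}
\|f_0\|_{L^\infty}<l\quad\text{and}\quad A(f_0,\pax f_0)>0\ \text{ at every point}.
\end{equation}

The basic result on \eqref{model} is \cite[Theorem 1]{GNO}, which gives local well-posedness in this regime and a continuation criterion. The only proof we know is the original one. It follows an energy made of the $H^3$ norm and two singular $L^\infty$ quantities. Its main task is to bound $\int a\,w\Lambda w$ from below, where $a=A(f,\pax f)$ and $w=\pax^3f$. To this end $a$ is split in two, and the pointwise inequality of C\'ordoba and C\'ordoba \cite{CC} moves $\Lambda$ onto $a$. The continuation criterion then requires a nonlocal chain rule for $\Lambda a$. In related problems, variable coefficients of this kind are handled with paradifferential calculus \cite{AMS,NP}, analytic semigroups \cite{Mat} or Schauder estimates \cite{CHN}.

In this paper we test against $w/a$ instead of $w$. Since
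$$
\int (a\Lambda w)\,\frac{w}{a}\,dx=\|\Lambda^{0.5}w\|_{L^2}^2,
$$
the nonlocal term is exactly the dissipation, and $\Lambda$ never acts on a product or a composition. The price is a term containing $\pat a$, which the equation bounds pointwise. So we need neither the pointwise inequality, nor the nonlocal chain rule, nor any commutator estimate. The computation uses only that $\Lambda$ is nonnegative. Hence it survives when $\pax$ is replaced by a difference quotient, and this gives the construction of the solution, which \cite{GNO} leaves to standard arguments.

The ingredients have earlier sources. The weight $1/a$ is a scalar symmetrizer, and both symmetrizers and difference approximations are classical for hyperbolic equations (see \cite{Fr}). So is the scheme of bounding a high norm and proving convergence in a low one (see \cite[Chapter 2]{Maj}). The closest use of this weight that we know is due to Alazard, Meunier and Smets \cite{AMS}, who built Lyapunov functionals for the Hele-Shaw equation from the inverse of the Rayleigh--Taylor coefficient. The transport equation \eqref{transport} for $a$ comes from the proof of \cite[Proposition 2]{GNO}; we derive it again and integrate it along characteristics. No result of \cite{GNO} is assumed.

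\subsection{Notation and functional framework}
Throughout, $\Omega$ is $\RR$ or $\TT=\RR/2\pi\mathbb Z$, and $\|f\|_{H^s}^2=\|f\|_{L^2}^2+\|\Lambda^sf\|_{L^2}^2$ for $s>0$. For noninteger $s$, $W^{s,\infty}$ is the H\"older space $C^s$. We set
$$
X_T=C([0,T],H^3)\cap L^2([0,T],H^{3.5}),\qquad \mathcal C_l=A(0,0)=\frac{l^2}{1+l^2}.
$$
When we call $f$ a solution of \eqref{model}, it is understood that the denominator $1+l^2-f^2$ does not vanish.

For $0<h\leq1$ we define
$$
D_hu(x)=\frac{u(x+h)-u(x-h)}{2h},\qquad \widehat{\Lambda_hu}(\xi)=\frac{|\sin(h\xi)|}{h}\,\hat u(\xi).
$$
These operators are bounded on every $H^s$. We put $D_0=\pax$, $\Lambda_0=\Lambda$ and
$$
U_hf=(f,D_hf,\Lambda_hf).
$$
The symbol of $D_h$ is $i\sin(h\xi)/h$. From $|\sin y|\leq|y|$, $|\sin y-y|\leq y^2$ and $H^1\subset L^\infty$ we get, uniformly in $0\leq h\leq1$,
\begin{equation}\label{Uh}
\begin{gathered}
\|U_hf\|_{W^{1,\infty}}+\|U_hf\|_{H^2}\leq C_0\|f\|_{H^3},\\
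\|U_hf-U_0f\|_{L^2}\leq C_0h\|f\|_{H^3}.
\end{gathered}
\end{equation}

\subsection{Statement of the results for \eqref{model}}
Our main goal is to prove \cite[Theorem 1]{GNO}:

\begin{teo}\label{teo1}
Let $l>0$, $\epsilon>0$, $s\geq3$ and $\Omega=\RR$ or $\TT$. If $f_0\in H^s(\Omega)$ satisfies \eqref{stable}, then \eqref{model} has a unique solution $f\in X_T$ for some $T=T(f_0)>0$. If its maximal time of existence $T^*$ is finite, then
\begin{equation}\label{criterion}
\sup_{0\leq t<T^*}\|f(t)\|_{W^{2+\epsilon,\infty}}=\infty.
\end{equation}
\end{teo}

Neither the uniqueness nor the criterion assumes that the solution stays in the stable regime, since we prove that it does. We also obtain slightly more than \eqref{criterion}: if $T^*<\infty$, then
\begin{equation}\label{criterion2}
\sup_{0\leq t<T^*}\left(\|\pax^2f(t)\|_{L^\infty}+\|\Lambda\pax f(t)\|_{L^\infty}\right)=\infty.
\end{equation}

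As a by-product we recover \cite[Theorem 3]{GNO}, with decay in $H^3$ and without Duhamel's formula:

\begin{teo}\label{teo2}
For every $l>0$ there are $\delta_0,C>0$ with the following property. If $f_0\in H^3(\TT)$ is odd and $\|f_0\|_{H^3}\leq\delta_0$, then $T^*=\infty$ and
$$
\|f(t)\|_{H^3}\leq C\|f_0\|_{H^3}e^{-\mathcal C_lt},\qquad \|f(t)\|_{C^1}\leq\frac l4e^{-\mathcal C_lt}.
$$
\end{teo}

\subsection{Plan of the paper}
Section \ref{secenergy} contains the weighted inequality. Theorem \ref{teo1} is proved in Section \ref{secwp}, and Theorem \ref{teo2} in Section \ref{secglobal}. The Appendix states the textbook facts on function spaces that we use.

\section{A weighted energy inequality}\label{secenergy}

\begin{lem}\label{lemenergy}
Let $a$ be Lipschitz on $\Omega\times[0,T]$ with $0<\delta\leq a\leq1$, and let $b$ and $\pax b$ be bounded. Let $w\in C^1_tL^2_x$ if $h>0$, or $w\in L^2_tH^{0.5}_x$ if $h=0$, and suppose that
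$$
r:=\pat w+a\Lambda_hw+bD_hw\in L^2_tL^2_x.
$$
Then $w\in C_tL^2_x$, the function $\int_\Omega w^2/a$ is absolutely continuous in time, and
\begin{equation}\label{energy}
\frac{d}{dt}\int_\Omega\frac{w^2}{a}+2\|\Lambda_h^{0.5}w\|_{L^2}^2\leq N\|w\|_{L^2}^2+\frac2\delta\|r\|_{L^2}\|w\|_{L^2},
\end{equation}
where $N(t)=\|\pat(1/a)\|_{L^\infty}+\|\pax(b/a)\|_{L^\infty}$.
\end{lem}

\begin{proof}
Let $\beta=b/a$. Multiplying the definition of $r$ by $2w/a$, we find
\begin{equation}\label{identity}
\frac{d}{dt}\int_\Omega\frac{w^2}{a}+2\|\Lambda_h^{0.5}w\|_{L^2}^2=\int_\Omega\pat\Big(\frac1a\Big)w^2+I+2\Big\langle r,\frac wa\Big\rangle,
\end{equation}
where, by a translation of the variable,
$$
I=-2\int_\Omega\beta wD_hw=\int_\Omega\frac{\beta(x+h)-\beta(x)}{h}\,w(x)w(x+h)\,dx
$$
if $h>0$, and $I=\int_\Omega\pax\beta\,w^2$ if $h=0$. In both cases $|I|\leq\|\pax\beta\|_{L^\infty}\|w\|_{L^2}^2$, which gives \eqref{energy}.

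For $h=0$ this computation is valid when $w\in C^1_tH^1_x$. Such functions are dense in the space $\mathcal W\subset C_tL^2_x$ of Lemma \ref{lemaux}(a). By Lemma \ref{lemaux}(b), each term of \eqref{identity}, integrated over a time interval, is continuous on $\mathcal W$. Finally, the given $w$ lies in $\mathcal W$, because $\pat w=r-a\Lambda w-b\pax w\in L^2_tH^{-0.5}_x$.
\end{proof}

\section{Well-posedness}\label{secwp}
\subsection{Well-posedness for a non-degenerate diffusion}
We first replace $A$ by a coefficient that is bounded from below.

\begin{prop}\label{prop1}
Let $B\in C^\infty(\RR^2)$ with $0<\delta\leq B\leq1$, let $f_0\in H^3(\Omega)$, and consider
\begin{equation}\label{modelB}
\pat f+B(f,\pax f)\Lambda f=0,\qquad f(\cdot,0)=f_0.
\end{equation}
\begin{itemize}
\item There is a solution in $X_T$, where $T>0$ depends only on $B$ and on an upper bound for $\|f_0\|_{H^3}$.
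\item For every $T$ there is at most one solution in $X_T$.
\item If a solution $f\in X_T$ satisfies $\|U_0f\|_{W^{1,\infty}}\leq K$ on $[0,T]$, then
$$
\|f(t)\|_{H^3}^2\leq\delta^{-1}e^{C_Kt}\|f_0\|_{H^3}^2,
$$
where $C_K>0$ depends only on $K$ and $B$.
\end{itemize}
\end{prop}

\begin{proof}
Let $F(u,p,z)=B(u,p)z$. For $0\leq h\leq1$ we consider
\begin{equation}\label{modelh}
\pat f+F(U_hf)=0,\qquad f(\cdot,0)=f_0,
\end{equation}
which is \eqref{modelB} when $h=0$. We work with solutions in $C^1_tH^3_x$ if $h>0$, and in $C_tH^2_x\cap L^\infty_tH^3_x\cap L^2_tH^{3.5}_x$ if $h=0$.

\textbf{Estimates in $H^3$:} Let $f$ be such a solution, write $U=U_hf$, and assume $\|U\|_{W^{1,\infty}}\leq K$. Put
$$
a=\partial_zF(U)=B(f,D_hf),\qquad b=\partial_pF(U).
$$
The functions $a$, $b$ and $\pat f=-F(U)$ are bounded by $C_K$ in $W^{1,\infty}(\Omega)$. Since $\|D_h\pat f\|_{L^\infty}\leq\|\pax\pat f\|_{L^\infty}$, we also have $|\pat a|\leq C_K$. Hence $N\leq C_K$.

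By the ordinary chain rule, $w=\pax^3f$ solves $\pat w+a\Lambda_hw+bD_hw=r$ with
\begin{equation}\label{remainder}
r=-\partial_uF(U)w-3F''(U)[\pax U,\pax^2U]-F'''(U)[\pax U,\pax U,\pax U].
\end{equation}
(If $h=0$, the last of the three derivatives is taken in the sense of distributions.) In each term we put the last factor in $L^2$ and the others in $L^\infty$. By \eqref{Uh}, this gives $\|r\|_{L^2}\leq C_K\|f\|_{H^3}$.

We apply Lemma \ref{lemenergy} to $w$, and also to $f$, which solves $\pat f+a\Lambda_hf=0$. It shows that $f\in C_tH^3_x$, and that the energy
\begin{equation}\label{defE}
E=\int_\Omega\frac{f^2+w^2}{a},\qquad \|f\|_{H^3}^2\leq E\leq\delta^{-1}\|f\|_{H^3}^2,
\end{equation}
satisfies $E'+2\|\Lambda_h^{0.5}w\|_{L^2}^2\leq C_KE$. Therefore, uniformly in $h$,
\begin{equation}\label{apriori}
\|f(t)\|_{H^3}^2+2\int_0^t\|\Lambda_h^{0.5}\pax^3f\|_{L^2}^2\leq\delta^{-1}e^{C_Kt}\|f_0\|_{H^3}^2.
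\end{equation}
The case $h=0$ is the third claim.

\textbf{Estimates for differences and uniqueness:} Let $f$ and $g$ solve \eqref{modelh} on $[0,T]$ with parameters $h$ and $k$, and let both be bounded by $R$ in $H^3$. By \eqref{Uh}, $v=f-g$ satisfies
$$
\pat v+F(U_0f)-F(U_0g)=e,\qquad \|e\|_{L^2}\leq C_R(h+k).
$$
This reads $\pat v+\bar a\Lambda v+\bar b\pax v=e-\bar cv$, where
$$
(\bar c,\bar b,\bar a)=\int_0^1\nabla F\big(\theta U_0f+(1-\theta)U_0g\big)\,d\theta.
$$
Here $\bar a$ is an average of values of $B$, so $\delta\leq\bar a\leq1$. As above, $U_0f$, $U_0g$, $\pat f$ and $\pat g$ are bounded in $W^{1,\infty}(\Omega)$, so $\pat\bar a$, $\pax\bar a$, $\bar b$, $\pax\bar b$ and $\bar c$ are bounded by $C_R$. Since $v(0)=0$, Lemma \ref{lemenergy} and Gronwall's inequality give
\begin{equation}\label{difference}
\sup_{0\leq t\leq T}\|f(t)-g(t)\|_{L^2}\leq C_{R,T}(h+k).
\end{equation}
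The case $h=k=0$ is the second claim.

\textbf{Existence:} Choose $R$ with $R^2>2\delta^{-1}\|f_0\|_{H^3}^2$, and set $K=C_0R$ and $T=(\log2)/C_K$. For $h>0$, the map $f\mapsto F(U_hf)$ is Lipschitz on bounded subsets of $H^3$, by Lemma \ref{lemaux}(c). Picard's theorem gives a solution $f^h$ of \eqref{modelh}, which continues as long as it stays bounded. By \eqref{Uh} and \eqref{apriori}, there can be no first time in $[0,T]$ at which $\|f^h\|_{H^3}=R$. Thus $f^h$ exists on $[0,T]$, and the left side of \eqref{apriori} is at most $R^2$ there.

By \eqref{difference} and interpolation, $f^h$ converges in $C_tH^2_x$ to some $f$ as $h\to0$. By \eqref{Uh}, $F(U_hf^h)\to F(U_0f)$ in $C_tL^2_x$, so $f$ solves \eqref{modelB}. Along a sequence, $\widehat{f^h}\to\hat f$ for almost every $(\xi,t)$, and Fatou's lemma in \eqref{apriori} gives $f\in L^\infty_tH^3_x\cap L^2_tH^{3.5}_x$. The first step now applies to $f$ and shows that $f\in X_T$.
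\end{proof}

\subsection{Well-posedness in the stable regime}
It remains to keep $(f,\pax f)$ away from the circle of radius $l$, on which $A$ vanishes.

\begin{proof}[Proof of Theorem \ref{teo1}]
We only use that $f_0\in H^3$. Let $a_0=\inf_xA(f_0,\pax f_0)$. Then $a_0>0$, because $A(f_0,\pax f_0)$ is continuous and positive and, if $\Omega=\RR$, tends to $\mathcal C_l$ at infinity. By \eqref{defA}, $f_0^2+(\pax f_0)^2\leq l^2-a_0$.

Given $0<\lambda<l$, take a smooth $\chi:\RR^2\to[0,1]$ with compact support in $\{u^2+p^2<l^2\}$ and equal to $1$ on $\{u^2+p^2\leq\lambda^2\}$. Proposition \ref{prop1} applies to
$$
B_\lambda=\chi A+1-\chi,
$$
and with this coefficient \eqref{modelB} coincides with \eqref{model} as long as $f^2+(\pax f)^2\leq\lambda^2$.

\textbf{Existence:} Take $l^2-a_0<\lambda^2<l^2$ and solve \eqref{modelB} with $B=B_\lambda$. The solution is continuous in time with values in $W^{1,\infty}$, so it solves \eqref{model} for a short time.

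\textbf{Propagation of the stability condition:} Let $f\in X_T$ be any solution of \eqref{model}, and let $a=A(f,\pax f)$. By continuity, $1+l^2-f^2>0$. The functions $U_0f$ and $\pax U_0f$ are bounded and continuous, so the equation $\pat f=-a\Lambda f$ shows that $a$ is $C^1$ in $(x,t)$. Inserting this equation in $\pat a=\partial_uA\,\pat f+\partial_pA\,\pax\pat f$, we get
\begin{equation}\label{transport}
\pat a+b\,\pax a=-c\,a,\qquad b=\partial_pA\,\Lambda f,\quad c=\partial_uA\,\Lambda f+\partial_pA\,\Lambda\pax f.
\end{equation}
Since $\partial_pA=-2p/(1+p^2)^2$, the velocity $b$ is bounded and Lipschitz in $x$. So every point lies on a characteristic issued from $t=0$, along which $a(t)=a(0)\exp(-\int_0^tc)$. Hence $a>0$, that is, $f^2+(\pax f)^2<l^2$. On this disc $|\partial_uA|,|\partial_pA|\leq2l$, and the denominators in \eqref{defA} are at least $1$. Therefore
\begin{equation}\label{margin}
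l^2-f^2-(\pax f)^2\geq a\geq a_0\exp\left(-2l\int_0^t\big(\|\Lambda f\|_{L^\infty}+\|\Lambda\pax f\|_{L^\infty}\big)\right).
\end{equation}

\textbf{Uniqueness:} By \eqref{margin}, two solutions of \eqref{model} in $X_T$ both solve \eqref{modelB} with $B=B_\lambda$, if $\lambda$ is close enough to $l$. They coincide by Proposition \ref{prop1}.

\textbf{Continuation criterion:} Suppose that $T^*<\infty$ and that the supremum in \eqref{criterion2} is finite. We know that $|f|,|\pax f|<l$, and Lemma \ref{lemaux}(d) gives $\|\Lambda f\|_{L^\infty}\leq C\|f\|_{W^{2,\infty}}$. So $\|U_0f\|_{W^{1,\infty}}$ is bounded on $[0,T^*)$. By \eqref{margin}, there are $0<\mu<\lambda<l$ such that $f^2+(\pax f)^2\leq\mu^2$ on $[0,T^*)$. Thus $f$ solves \eqref{modelB} with $B=B_\lambda$, and Proposition \ref{prop1} bounds $\|f(t)\|_{H^3}$ on $[0,T^*)$.

The existence time for \eqref{modelB} with datum $f(t_0)$ is then uniform in $t_0<T^*$. Taking $t_0$ close to $T^*$ and using uniqueness, we extend $f$ beyond $T^*$ as a solution of \eqref{modelB}. As $\mu<\lambda$, the extension solves \eqref{model} slightly beyond $T^*$, which is a contradiction. This proves \eqref{criterion2}. Finally, \eqref{criterion} follows because $\|\Lambda\pax f\|_{L^\infty}\leq C_\epsilon\|f\|_{W^{2+\epsilon,\infty}}$, again by Lemma \ref{lemaux}(d).
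\end{proof}

\section{Global existence and decay estimates in $H^3$}\label{secglobal}

\begin{proof}[Proof of Theorem \ref{teo2}]
Constants depend only on $l$. Fix $0<\rho\leq1$ such that $\|f\|_{H^3}\leq\rho$ implies $f^2+(\pax f)^2\leq l^2/4$. For small $\delta_0$, Theorem \ref{teo1} applies, and the energy \eqref{defE} with $a=A(f,\pax f)$ satisfies $E(0)\leq C\|f_0\|_{H^3}^2<\rho^2$. Since $-f(-x,t)$ is also a solution, $f$ is odd. So $f$ and $w=\pax^3f$ have zero mean, and
$$
\|\Lambda^{0.5}f\|_{L^2}^2+\|\Lambda^{0.5}w\|_{L^2}^2\geq\|f\|_{H^3}^2\geq E\,\min_xa.
$$
As long as $E\leq\rho^2$, we repeat the first step of Proposition \ref{prop1} with $B=B_{l/2}$ and $h=0$. The functions $F$, $\partial_uF$, $\partial_pF$ and $\partial_zF-\mathcal C_l$ vanish at the origin. Together with \eqref{Uh} and \eqref{remainder}, this gives
$$
N\leq CE^{1/2},\qquad \|r\|_{L^2}\leq CE,\qquad a\geq\mathcal C_l-CE^{1/2}.
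$$
Adding \eqref{energy} for $f$ and for $w$, we obtain
\begin{equation}\label{decay}
E'\leq\big(-2\mathcal C_l+CE^{1/2}\big)E.
\end{equation}
We decrease $\rho$, and $\delta_0$ with it, so that $C\rho\leq\mathcal C_l$. Then $E(t)\leq E(0)e^{-\mathcal C_lt}$, and $E$ never reaches $\rho^2$. Hence $T^*=\infty$ by \eqref{criterion2} and \eqref{Uh}. Moreover, $\int_0^\infty E^{1/2}\leq 2/\mathcal C_l$, so \eqref{decay} yields $E(t)\leq CE(0)e^{-2\mathcal C_lt}$. This is the bound in $H^3$. The bound in $C^1$ follows from the Sobolev embedding if $\delta_0$ is small.
\end{proof}

\appendix
\section{Auxiliary results}
The following facts are classical, and none of them involves the equation.

\begin{lem}\label{lemaux}
Let $\Omega=\RR$ or $\TT$.
\begin{enumerate}
\item[(a)] The Hilbert space
$$
\mathcal W=\{w\in L^2([0,T],H^{0.5}):\ \pat w\in L^2([0,T],H^{-0.5})\}
$$
embeds continuously in $C([0,T],L^2)$, and $C^1([0,T],H^1)$ is dense in $\mathcal W$.
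\item[(b)] $\|\varphi u\|_{H^{\pm0.5}}\leq C\|\varphi\|_{W^{1,\infty}}\|u\|_{H^{\pm0.5}}$.
\item[(c)] If $F\in C^\infty(\RR^3)$ and $F(0)=0$, then $U\mapsto F(U)$ maps $(H^3)^3$ to $H^3$ and is Lipschitz on bounded sets.
\item[(d)] $\|\Lambda u\|_{L^\infty}\leq C_\epsilon\|u\|_{W^{1+\epsilon,\infty}}$ for every $\epsilon>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is \cite[Chapter 1, Theorems 2.1 and 3.1]{LM}, followed by a mollification in $x$. Part (b) follows from the same bound in $L^2$ and $H^1$, by interpolation and duality. Part (c) follows from the chain rule and $H^1\subset L^\infty$. For (d) we may assume $\epsilon<1$. Extending $u$ periodically if $\Omega=\TT$, we have
$$
\Lambda u(x)=\frac1{2\pi}\int_\RR\frac{2u(x)-u(x+y)-u(x-y)}{y^2}\,dy,
$$
and the numerator is bounded by $C\|u\|_{W^{1+\epsilon,\infty}}\min\{|y|^{1+\epsilon},1\}$.
\end{proof}

\end{document}
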